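\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sF}{\mathsf F}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
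\newcommand{\sT}{\mathsf T}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cin}{c^{\mathrm{in}}}
\newcommand{\cout}{c^{\mathrm{out}}}
\newcommand{\SD}{S(\hat{\fD}_m)}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}

\title{Descendants and quantum theta functions by moving a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kennedy-Hunt, Shafi and Urundolil Kumaran identified higher-genus descendant invariants of a log Calabi--Yau surface with symmetrised constant terms of products of quantum theta functions. We give a simpler proof. Placing the point constraint at a general position in the tropical plane produces broken lines directly, with unknown outgoing rays and one unknown vertex. Both unknowns are determined by the fact that the answer does not depend on the position. No perturbed scattering diagram, descendant correspondence theorem, double ramification cycle or integrable hierarchy is needed.
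\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The mirror of a log Calabi--Yau surface has a distinguished basis of theta functions. The weak Frobenius structure theorem identifies the constant terms of their products with genus zero descendant invariants of the surface; see \cite{GHK,Man,Joh}. Bousseau \cite{BouM} deformed the mirror algebra to a non-commutative one, and Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU} showed that the deformed constant terms record descendant invariants of every genus. This paper gives a simpler proof of their theorem.

The input is a tuple $m=(m_1,\dots,m_n)$ of primitive vectors in $M=\ZZ^2$ and a tuple $\vartheta=(r_1,\dots,r_s)$ of $s\geq2$ non-zero vectors in $M$. These conditions are implicit in \cite{KSU}, where they are needed to define the two sides. Repetitions are allowed, and there is no positivity assumption. We begin by recalling the two sides.

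\subsection{Descendant invariants of $(Y_m,\partial Y_m)$}

Take a smooth projective toric surface $\overline Y_m$ whose fan has rays through all the $-m_j$ and $r_i$. Let $D_j$ be the divisor of the ray through $-m_j$. Blowing up distinct interior points $x_j\in D_j$ gives a surface $Y_m$ with exceptional curves $E_j$. Its boundary $\partial Y_m$ is the strict transform of the toric boundary.

For $p\in\NN^n$ with $\sum p_jm_j=\sum r_i$, let $\beta_p$ be the curve class which has contact orders $\vartheta$ and satisfies $\beta_p\cdot E_j=p_j$. Let $\sM_{g,\vartheta}(Y_m,\beta_p)$ be the space of genus $g$ stable logarithmic maps of this class \cite{AC,GS13}, with $s$ markings of contact orders $r_i$ and one interior marking. Put
\[
N_{g,\vartheta}^{\beta_p}=\int_{[\sM_{g,\vartheta}(Y_m,\beta_p)]^{\vir}}(-1)^g\lambda_g\,\ev^*(\pt)\,\psi^{s-2}.
\]
Here $\ev$ and $\psi$ refer to the interior marking. As in \cite{KSU}, the classes $\lambda_g$ and $\psi$ are pulled back from $\overline{\mathcal M}_{g,s+1}$.

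\subsection{Counts of quantum broken lines}

The tuple $m$ also determines a consistent quantum scattering diagram $\SD$ in $\RR^2$, recalled in Section~\ref{sec:scattering}. A broken line $\gamma$ in it ends with a monomial $c(\gamma)z^{v(\gamma)}$. For a general point $Q\in\RR^2$, put
\begin{equation}\label{eq:bracket}
\langle\hat\vartheta_{r_1},\dots,\hat\vartheta_{r_s}\rangle=\sum_{(\gamma_1,\dots,\gamma_s)}c(\gamma_1)\cdots c(\gamma_s)\prod_{2\leq i<j\leq s}q^{\frac12v(\gamma_i)\wedge v(\gamma_j)},
\end{equation}
where $\gamma_i$ arrives from the direction $r_i$ and ends at $Q$, and $\sum v(\gamma_i)=0$. Let $\Omega_s$ be the set of cyclic orders on $\{1,\dots,s\}$.

\begin{maintheorem}[{\cite[Theorem A]{KSU}}]\label{thm:main}
With $q=e^{\mathrm iu}$ and $t^p=t_1^{p_1}\cdots t_n^{p_n}$,
\[
\sum_p\sum_{g\geq0}N_{g,\vartheta}^{\beta_p}\,u^{2g}\,t^p=\frac1{(s-1)!}\sum_{\omega\in\Omega_s}\langle\hat\vartheta_{r_{\omega(1)}},\dots,\hat\vartheta_{r_{\omega(s)}}\rangle,
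\]
where $p$ runs over the elements of $\NN^n$ with $\sum p_jm_j=\sum r_i$.
\end{maintheorem}

\subsection{Strategy of the proof}

The proof in \cite{KSU} matches each side with a refined count of generic tropical curves. On the combinatorial side, this requires factoring and perturbing the scattering diagram. On the geometric side, it requires a degeneration to a toric surface, followed by the descendant correspondence theorem of \cite{KSU0}. That theorem computes its descendant vertex using double ramification cycles and the work of Buryak and Rossi on the non-commutative KdV hierarchy \cite{BR}.

We use the same degeneration of $Y_m$, but send the point constraint to a general point $Q$ of the tropical plane instead of the origin. The tropical curves that appear are then already tuples of broken lines, and the left-hand side of Theorem~\ref{thm:main} becomes
\[
\sP\big(\vartheta^{\fG}_{r_1,Q},\dots,\vartheta^{\fG}_{r_s,Q}\big).
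\]
Here $\fG$ is a diagram whose outgoing rays are unevaluated integrals, and the multilinear form $\sP$ is the unevaluated descendant vertex. This expression cannot depend on $Q$. For $s=2$, that forces $\fG=\SD$ (Lemma~\ref{lem:rays}). For $n=1$, it forces $\sP$ to be the symmetrised trace of the quantum torus (Lemma~\ref{lem:vertex}). The latter lemma has a one-paragraph proof, and it replaces the integrable hierarchy.

Besides the general formalism of logarithmic Gromov--Witten theory, we import two evaluations, stated in Theorem~\ref{thm:input}. Neither involves descendants, and both also enter the original proof. No result of \cite{KSU} or \cite{KSU0} is used.

\subsection{Related work}
\begin{itemize}
\item The degeneration of $Y_m$ is due to Gross, Pandharipande and Siebert \cite{GPS}. The use of $\lambda_g$ to remove cycles and bivalent vertices follows Bousseau \cite{BouT,BouV}. The equality $\fG=\SD$, which we obtain along the way, is a form of his quantum tropical vertex \cite{BouV}.
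\item Reading broken lines off curves through a general tropical point, and deducing consistency from deformation invariance, are ideas from genus zero mirror constructions; see Gross--Siebert \cite{GS22} and Keel--Yu \cite{KY}. For other links between quantum broken lines and higher-genus invariants, see \cite{BBG,Gra}.
\item Blechman and Shustin \cite{BS} found the weight of the descendant vertex and proved that it gives invariant tropical counts. As recalled in \cite{KSU0}, they also saw that invariance strongly restricts the weight. Lemma~\ref{lem:vertex} is a statement of this kind. Its classical limit is related to the description of Poisson traces on symmetric powers in \cite{ES}.
\item Lemma~\ref{lem:cps} is the consistency lemma of Carl, Pumperla and Siebert \cite{CPS}, in the refined form of \cite{Man2}. The short proof included here uses the method of \cite{GHKK} for reading off coefficients in the theta basis.
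\end{itemize}

\section{Logarithmic Gromov--Witten theory and trees}

Write $|a|$ for the lattice length of $a\in M$. For $x\in\ZZ$, put
\[
[x]=2\sin(xu/2)=-\mathrm i\,(q^{x/2}-q^{-x/2}).
\]

\subsection{Invariants}

Denote the left-hand side of Theorem~\ref{thm:main} by $\sN_m(r_1,\dots,r_s)$. In the toric case $n=0$, denote it by $\sP(r_1,\dots,r_s)$. The function $\sP$ is symmetric, and it is zero unless $\sum r_i=0$.

We also need invariants without an interior marking. Consider maps to $Y=Y_m$ with non-zero contact orders $a_1,\dots,a_k,r$, and fix the position of each of the first $k$ contact points on its boundary divisor:
\[
\sF_Y(a_1,\dots,a_k\,|\,r)=|a_1|\cdots|a_k|\sum_{g,\beta}u^{2g+k-1}\prod_jt_j^{\beta\cdot E_j}\int_{[\sM_{g,(a_1,\dots,a_k,r)}(Y,\beta)]^{\vir}}(-1)^g\lambda_g\prod_{i=1}^k\ev_i^*(\pt).
\]
The subscript is omitted when $Y$ is toric. None of these series depends on the choice of fan \cite{AW}.

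\begin{theorem}[Bousseau]\label{thm:input}
\leavevmode
\begin{enumerate}
\item If $a\wedge b\neq0$, then $\sF(a,b\,|\,{-a-b})=[\,|a\wedge b|\,]$.
\item If $n=1$ and $\ell\geq1$, then $\sF_{Y_m}(\;|\,\ell m_1)=\dfrac{(-1)^{\ell-1}}{\ell\,[\ell]}\,t_1^\ell$.
\end{enumerate}
\end{theorem}

Part (1) is the trivalent vertex of \cite[Section 8]{BouT}. Part (2) counts fully ramified covers of a $(-1)$-curve; it is taken from \cite[Section 5]{BouV} and goes back to \cite{BP}.

We use three standard properties of $\lambda_g$; see \cite[Section 3]{BouT}. It vanishes on curves glued along a graph with a cycle. On curves glued along a tree, it is the product of the classes $\lambda_{g_V}$ of the vertices. Finally, $\lambda_g^2=0$ for $g>0$.

\begin{lemma}\label{lem:parallel}
Suppose that all the $m_j$ and all contact orders lie on one line.
\begin{enumerate}
\item If $k\geq2$, then $\sF_{Y_m}(a_1,\dots,a_k\,|\,r)=0$.
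\item The series $\sF_{Y_m}(a\,|\,r)$ is $1$ if $a+r=0$, and is $0$ otherwise.
\item If $\sum r_i=0$, then $\sP(r_1,\dots,r_s)=1$.
\item If the $m_j$ are all equal and $\ell\geq1$, then $\sF_{Y_m}(\;|\,\ell m_1)=\frac{(-1)^{\ell-1}}{\ell[\ell]}\sum_jt_j^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that both halves of the line are rays of the fan. Projection along the line gives a ruling $Y_m\to\PP^1$, and the boundary consists of two sections and the fibres over $0$ and $\infty$. Our curves have degree zero on these fibres, so each lies in a single fibre. All boundary evaluations therefore agree as maps to $\PP^1$. Since $\pt^2=0$ on $\PP^1$, this proves (1).

In (2) and (3), the point condition confines the curve to a general fibre $(\PP^1,0+\infty)$. The trivial normal bundle of this fibre contributes a second factor $(-1)^g\lambda_g$, so only genus zero survives. In (2), we then need $a+r=0$, and the only map is the cyclic cover, which counts $1/|a|$. In (3), the space of genus zero maps to the fibre is logarithmically smooth. A rational function is determined by its divisor and one value, so the point condition cuts out a space birational to $\overline{\mathcal M}_{0,s+1}$. There $\psi^{s-2}$ has degree $1$.

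In (4), we have $\sum_j\beta\cdot E_j=\ell\neq0$, so the curve lies in the fibre through one of the $x_j$. The other blow-ups take place away from this fibre, and Theorem~\ref{thm:input}(2) applies.
\end{proof}

\subsection{Gluing along trees}\label{sec:gluing}

Let $\cY\to\mathbb A^1$ be a projective toric degeneration of a toric surface, possibly blown up along sections of the boundary as in Section~\ref{sec:degeneration}. Its tropicalisation is a polyhedral decomposition of $\RR^2$. We recall the logarithmic degeneration formula in this setting; see \cite{ACGS}, \cite[Theorem B]{Ran} and \cite{MR}, or the survey \cite[Theorem 31]{RanS}.

The formula is a sum over rigid tropical curves $\Gamma$, decorated with a genus $g_V$ and an effective class $\beta_V$ at each vertex. Rigid means that $\Gamma$ has no deformation keeping its vertices and edges in the same cells. In particular, no bounded edge is contracted. Write $w_{V,e}\in M$ for the weighted direction of an edge $e$, pointing away from $V$, and $|w_e|$ for its lattice length. Unbounded edges are called legs; the interior marking is not counted as one.

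After a base change and a subdivision, each vertex determines a log Calabi--Yau surface $X_V$ and a space $\sM_V$ of stable logarithmic maps to it. Each bounded edge determines a boundary curve $D_e\cong\PP^1$ with corners $0,\infty$. Let $\Delta_e$ be the strict transform of the diagonal in the blow-up of $D_e\times D_e$ at $(0,0)$ and $(\infty,\infty)$. If $\alpha$ is a product of classes from the moduli of curves and of evaluation classes extending over the family, then its integral on the general fibre is
\begin{equation}\label{eq:degeneration}
\sum_\Gamma\frac{\prod_e|w_e|}{|\Aut\Gamma|}\int_{[\sM_\Gamma]^{\vir}}\alpha\prod_e\ev_e^*(\Delta_e).
\end{equation}
Here $e$ runs over bounded edges, and $\sM_\Gamma\to\prod_V\sM_V$ is a sufficiently fine logarithmic modification. The references take the strict transform of the full diagonal in a sufficiently fine blow-up. This gives the same class, because $\prod_e\Delta_e$ is already transverse to the strata.

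\begin{lemma}\label{lem:trees}
If $\alpha$ has $\lambda_g$ as a factor, then only trees contribute to \eqref{eq:degeneration}, and each $\Delta_e$ may be replaced by $\pt\otimes1+1\otimes\pt$.
\end{lemma}

\begin{proof}
The first claim is the vanishing of $\lambda_g$. For the second, we treat the edges one at a time. Cutting $e$ separates the tree into two halves. All factors of the integrand other than $\ev_e^*(\Delta_e)$ are therefore defined on a product $\sM'\times\sM''$, where each of $\sM',\sM''$ is a logarithmic modification of the product of the $\sM_V$ over one half. We have $\Delta_e=\pt\otimes1+1\otimes\pt-Z$, with $Z$ the exceptional divisor. So it suffices to show that $\ev_e^*(Z)\cap[\sM_\Gamma]^{\vir}$ pushes forward to zero on $\sM'\times\sM''$.

The virtual classes are virtual pullbacks of the fundamental classes of logarithmically smooth stacks $\fM'$, $\fM''$ and of a modification $\fM_\Gamma\to\fM'\times\fM''$, which we may take to be projective; see \cite{AW}. The class $\ev_e^*(Z)$ comes from a boundary divisor of $\fM_\Gamma$ along which both evaluations lie at a corner. This divisor maps into $\partial\fM'\times\partial\fM''$, which has codimension two, so its pushforward is zero. Virtual pullback commutes with pushforward \cite{Mano}, and the claim follows.
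\end{proof}

We read the resulting formula as follows. Expand the product of diagonals, and orient each bounded edge towards the vertex which receives $\pt$. Orient legs with a point condition inwards and the other legs outwards. Assign the factor $|w_e|$ to the vertex at which $e$ is incoming.

Let $V$ be a vertex of valency $d$ whose only insertions are $\lambda_{g_V}$ and these boundary points. The virtual dimension of $\sM_V$ is $g_V+d-1$. Hence, in a non-zero term,
\begin{equation}\label{eq:rule}
\text{$V$ has exactly one outgoing edge, and its weight is }\sF_{X_V}(\text{incoming}\,|\,\text{outgoing}),
\end{equation}
after summing over its decorations. The powers of $u$ match because the exponent $2g_V-2+d$ is additive under gluing.

\begin{lemma}\label{lem:bend}
Let $a_1,\dots,a_k$ lie on a line through the origin which does not contain $w$, and put $w'=w+\sum a_i$. Then
\[
\sF(-w',a_1,\dots,a_k\,|\,w)=\prod_{i=1}^k[\,|a_i\wedge w|\,].
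\]
\end{lemma}

\begin{proof}
Choose a toric degeneration and specialise the point conditions so that the legs $a_i$ are fixed on $k$ distinct parallel lines, and the leg $-w'$ on a further line. In a contributing tree, consider the path from the leg $-w'$ to the leg $w$. By balancing, all edges off this path are parallel to the $a_i$. By Lemma~\ref{lem:parallel}, all vertices off the path are then bivalent of weight $1$. So each leg $a_i$ runs straight to the path.

The component of the direction of the path transverse to the $k$ lines is constant and non-zero, so the path crosses each line exactly once. There is thus exactly one such tree, and it is rigid. Apart from bivalent vertices it has $k$ trivalent ones, to which Theorem~\ref{thm:input}(1) applies.
\end{proof}

\section{Scattering diagrams and theta functions}\label{sec:scattering}

Let $\fm=(t_1,\dots,t_n)$. It suffices to prove Theorem~\ref{thm:main} modulo $\fm^K$ for every $K$, so we work over $R=\CC(\!(u)\!)[t_1,\dots,t_n]/\fm^K$. The quantum torus is
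\[
A=\bigoplus_{w\in M}Rz^w,\qquad z^az^w=q^{\frac12a\wedge w}z^{a+w}.
\]
Write $\cf_w$ for the coefficient of $z^w$, and $\Tr=\cf_0$. We have
\begin{equation}\label{eq:ad}
\ad(-\mathrm iz^a)\,z^w=[a\wedge w]\,z^{a+w}.
\end{equation}
In particular, $\Tr$ vanishes on commutators.

\subsection{Quantum scattering diagrams}

A \emph{diagram} consists of coefficients $\cin_a,\cout_a\in\fm$ for $a\in M\setminus\{0\}$, almost all zero. We place the incoming term $\cin_az^a$ on the ray $\RR_{\geq0}a$ and the outgoing term $\cout_az^a$ on the ray $-\RR_{\geq0}a$. Crossing a ray with terms $c_az^a$ at velocity $\xi$ acts on $A$ by the inner automorphism
\[
\Theta=\exp\Big(\sum_a\sgn(\xi\wedge a)\,\ad(-\mathrm ic_az^a)\Big).
\]
A diagram is \emph{consistent} if a loop around the origin acts trivially. Given the incoming coefficients, there is a unique consistent choice of outgoing ones; see \cite{KS} and \cite[Section 1]{BouV}. The diagram $\SD$ is the consistent diagram with
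\begin{equation}\label{eq:incoming}
\cin_a=\sum_{\substack{j,\ \ell\geq1\\ a=-\ell m_j}}\frac{(-1)^{\ell-1}}{\ell\,[\ell]}\,t_j^\ell.
\end{equation}

\begin{remark}
Since $-\mathrm i/[\ell]=1/(q^{\ell/2}-q^{-\ell/2})$, the terms $-\mathrm i\cin_az^a$ make up the initial Hamiltonians of \cite{BouV,KSU}, rewritten by the trace-preserving automorphism $z^w\mapsto z^{-w}$. Our exponents point against the direction of travel, on rays and broken lines alike. With this convention, balanced tuples of broken lines satisfy $\sum p_jm_j=\sum r_i$, as Theorem~\ref{thm:main} requires.
\end{remark}

\subsection{Broken lines}

By \eqref{eq:ad}, crossing a ray at velocity $-w$ gives
\begin{equation}\label{eq:crossing}
(\Theta-1)z^w=\sum_{k\geq1}\frac1{k!}\sum_{a_1,\dots,a_k}\ \prod_{i=1}^k\Big(c_{a_i}[\,|a_i\wedge w|\,]\Big)\,z^{w+a_1+\dots+a_k}.
\end{equation}

\begin{definition}
A \emph{broken line} for $r\neq0$ is a piecewise linear path $\gamma\colon(-\infty,0]\to\RR^2\setminus\{0\}$ with a monomial $cz^w$ on each of its finitely many segments. The velocity on that segment is $-w$, and the first monomial is $z^r$. Each change of segment, or \emph{bend}, happens while crossing a ray, and replaces $cz^w$ by a term of $(\Theta-1)(cz^w)$. For a diagram $\fD$, the \emph{theta function} $\vartheta^{\fD}_{r,Q}\in A$ is the sum of the final monomials of the broken lines for $r$ which end at $Q$.
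\end{definition}

The quantity $\gamma\wedge w$ is constant along a broken line, and only finitely many exponents $w$ occur for given $r$. Hence $\vartheta^{\fD}_{r,Q}$ is locally constant in $Q$ away from finitely many rational lines through the origin. It is also unchanged by positive rescaling of $Q$. We call $Q$ \emph{general} if it has irrational slope. In that case $\vartheta^{\fD}_{r,Q}$ lies in $A_0=\ker\Tr$ and equals $z^r$ modulo $\fm$, so the theta functions at $Q$ form an $R$-basis of $A_0$.

\begin{lemma}\label{lem:cps}
In a consistent diagram, the theta functions at two general points are related by the wall-crossing automorphisms along a path between them. In particular, the trace of a product of theta functions is independent of $Q$.
\end{lemma}

\begin{proof}
Consider families $f=(f_Q)$ of elements of $A$, one for each chamber, which are related by wall-crossing. By consistency, the value in one chamber can be chosen freely and determines the family. Let $\tau_w(f)$ be the coefficient of $z^w$ in a chamber whose closure contains $w$. This is well defined, because crossing a ray does not change the coefficients of monomials parallel to it. The $R$-linear map $f\mapsto\sum_w\tau_w(f)z^w$ is the identity modulo $\fm$, and so is bijective. Let $f$ be the preimage of $z^r$. We show that $f_Q=\vartheta_{r,Q}$ for general $Q$. Both have trace zero.

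Suppose $Q\wedge w\neq0$, and travel from infinity to $Q$ along $Q+\RR_{>0}w$. We start in a chamber whose closure contains $w$, so
\[
\cf_w(f_Q)=\delta_{w,r}+\sum_x\cf_w\big((\Theta_x-1)f_{x^-}\big).
\]
Here $x$ runs over the crossings, and $f_{x^-}$ is the value just before $x$. Only monomials $z^{w'}$ of $f_{x^-}$ with $x\wedge w'=x\wedge w\neq0$ contribute, so we can substitute the formula into itself. The process stops because $\Theta_x-1$ vanishes modulo $\fm$. The result is the sum over broken lines with final exponent $w$.
\end{proof}

Define the symmetrised trace by
\[
\sT(f_1,\dots,f_s)=\frac1{s!}\sum_{\sigma\in S_s}\Tr(f_{\sigma(1)}\cdots f_{\sigma(s)}).
\]
If $\sum v_i=0$, then $z^{v_1}\cdots z^{v_s}=\prod_{2\leq i<j\leq s}q^{\frac12v_i\wedge v_j}$. So \eqref{eq:bracket} is the trace of the ordered product of the theta functions of $\SD$. Since the trace is cyclic, Theorem~\ref{thm:main} is the identity
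\begin{equation}\label{eq:goal}
\sN_m(r_1,\dots,r_s)=\sT\big(\vartheta^{\SD}_{r_1,Q},\dots,\vartheta^{\SD}_{r_s,Q}\big).
\end{equation}

\subsection{Two uniqueness statements}

\begin{lemma}\label{lem:rays}
Let $\fD$ be a diagram with incoming coefficients \eqref{eq:incoming}. Suppose that, for all $r_1$ and $r_2$, the trace $\Tr(\vartheta^{\fD}_{r_1,Q}\vartheta^{\fD}_{r_2,Q})$ is independent of the general point $Q$. Then $\fD=\SD$.
\end{lemma}

\begin{proof}
Assume inductively that the two diagrams agree modulo $\fm^d$. Fix $v\neq0$, and let $\delta\in\fm^d$ be the difference of their coefficients $\cout_{-v}$. Write $v=r_1+r_2$ with $r_1\wedge r_2\neq0$, and compare the two traces modulo $\fm^{d+1}$. Products of two or more coefficients agree. So a difference can only come from a pair of broken lines which uses a single term, and this must be the outgoing term $z^{-v}$ on the ray $\RR_{\geq0}v$.

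If the first line bends there, it continues with velocity $r_2$ and reaches exactly the points of the open cone spanned by $v$ and $r_2$. If the second line bends, it reaches the cone spanned by $v$ and $r_1$. The difference of the traces is therefore $\delta\,[\,|r_1\wedge r_2|\,]$ for $Q$ in the cone spanned by $r_1$ and $r_2$, and zero outside it. By the hypothesis and Lemma~\ref{lem:cps}, it does not depend on $Q$. Hence $\delta\in\fm^{d+1}$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $B\colon(M\setminus\{0\})^s\to\CC(\!(u)\!)$ be a symmetric function such that
\begin{equation}\label{eq:invariance}
\sum_{i=1}^s[a\wedge w_i]\,B(w_1,\dots,w_i+a,\dots,w_s)=0
\end{equation}
for all non-zero $a,w_1,\dots,w_s$, terms with $a\wedge w_i=0$ being omitted. If $B$ vanishes on tuples of horizontal vectors, then $B=0$.
\end{lemma}

\begin{proof}
Suppose not, and put $\epsilon=(1,0)$. Among the tuples with $B(w_1,\dots,w_s)\neq0$, choose one with the largest number $k$ of entries equal to $\epsilon$. Some entry, say $w_1$, is not horizontal. Apply \eqref{eq:invariance} to the tuple $(\epsilon,w_2,\dots,w_s)$ with $a=w_1-\epsilon$. Adding $a$ to one of the $k+1$ entries $\epsilon$ gives a permutation of $(w_1,\dots,w_s)$. Adding it to any other entry leaves at least $k+1$ entries equal to $\epsilon$, and $B$ vanishes on such tuples. Thus
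\[
(k+1)\,[w_1\wedge\epsilon]\,B(w_1,\dots,w_s)=0,
\]
which is a contradiction.
\end{proof}

\section{From logarithmic Gromov--Witten invariants to broken lines}

Let $\fG$ be the diagram with incoming coefficients \eqref{eq:incoming} and outgoing coefficients
\begin{equation}\label{eq:outgoing}
\cout_a=\sum_{k\geq1}\frac1{k!}\sum_{a_1+\dots+a_k=a}\cin_{a_1}\cdots\cin_{a_k}\,\sF(a_1,\dots,a_k\,|\,{-a}).
\end{equation}
We will not need to evaluate these integrals. Regard $\sP$ as an $R$-multilinear form on $A_0$ by setting $\sP(z^{w_1},\dots,z^{w_s})=\sP(w_1,\dots,w_s)$.

\begin{proposition}\label{prop:main}
For every general point $Q$,
\[
\sN_m(r_1,\dots,r_s)=\sP\big(\vartheta^{\fG}_{r_1,Q},\dots,\vartheta^{\fG}_{r_s,Q}\big).
\]
\end{proposition}

On both sides, $t^p$ can occur only if $\sum p_jm_j=\sum r_i$. We fix such a $p$ and compare its coefficients in the next two subsections.

\subsection{Degeneration}\label{sec:degeneration}

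Refine the fan so that any two of the $D_j$ are equal or disjoint. Following \cite[Section 5.3]{GPS}, blow up $\bigcup_jD_j\times\{0\}$ in $\overline Y_m\times\mathbb A^1$, and then blow up the strict transforms of the sections $\{x_j\}\times\mathbb A^1$. Call the exceptional divisors of the second step $\cE_j$. This gives a projective degeneration $\cY$ of $Y_m$, whose tropicalisation is a decomposition of $\RR^2$ with vertices $0$ and $-m_j$.

The strata of the special fibre which meet $\cE_j$ are those corresponding to the half-line $L_j=-\RR_{\geq1}m_j$ and its endpoint. So there are three kinds of surface $X_V$.
\begin{itemize}
\item If $V$ lies on no $L_j$, then $X_V$ is toric, with contact orders $w_{V,e}$.
\item If $V$ lies at $-m_j$, then $X_V$ is a toric surface blown up at one point of the divisor of $L_j$ for each $j'$ with $m_{j'}=m_j$.
\item If $V$ lies in the interior of $L_j$, then $X_V$ is a $\PP^1$-bundle over $D_j$, up to corner blow-ups. It is toric, and the two directions along $L_j$ are opposite rays of its fan.
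\end{itemize}
The divisor on $\cY$ of the toric monomial attached to $\nu\in M^\vee$ contains $\cE_j$ with multiplicity $-\nu(m_j)$. Its degree on $\beta_V$ is zero, which gives the balancing condition
\begin{equation}\label{eq:balancing}
\sum_{e\ni V}w_{V,e}=\sum_j(\beta_V\cdot\cE_j)\,m_j,\qquad\text{where $\beta_V\cdot\cE_j=0$ unless $V$ lies on $L_j$.}
\end{equation}

We draw two consequences. First, define the \emph{moment} of an edge $e$, directed away from $V$, to be $x\wedge w_{V,e}$ for any point $x$ of $e$. By \eqref{eq:balancing}, the moments at each vertex sum to zero. An edge of a tree with no legs on one side of it therefore has moment zero. Such an edge is \emph{radial}: it lies on a line through the origin.

Second, summing \eqref{eq:balancing} over one side of an edge of a tree shows that its weighted direction is $\pm(\sum_{i\in I}r_i-\sum_jp'_jm_j)$. Here $I$ is the set of legs on that side, and $p'_j$ is the degree of $\cE_j$ there. The classes $\beta_V$ push forward to effective classes on the special fibre of $\cY$, and their total degree against a relatively ample divisor is fixed by $\beta_p$. So there are only finitely many possible $p'$. All weighted directions thus lie in a finite set $W\subset M\setminus\{0\}$ which is independent of the genus and of any subdivision of $\cY$. Enlarge $W$ to contain the non-zero vectors $r_i-\sum p'_jm_j$ with $0\leq p'_j\leq p_j$.

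Now rescale $Q$ and perturb it slightly, without changing the $\vartheta^{\fG}_{r_i,Q}$, so that it is rational and
\begin{equation}\label{eq:small}
0<|Q\wedge w|<1\qquad\text{for all }w\in W.
\end{equation}
After a base change and a subdivision, $Q$ is a vertex of the decomposition. Specialise the point constraint to the interior of the corresponding component. Then the vertex $V_0$ carrying the interior marking lies at $Q$.

\subsection{Decomposition}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Apply \eqref{eq:degeneration} and Lemma~\ref{lem:trees}, and let $\Gamma$ be an oriented tree with non-zero contribution.

\smallskip\noindent\emph{Step 1: the marked vertex.}
By \eqref{eq:small}, no edge at $V_0$ is radial, so every branch of $\Gamma$ at $V_0$ contains a leg. The valency $d$ of $V_0$ is therefore at most $s$, and it is at least $2$ by balancing. Since each branch contains a marking, the $d$ attaching points remain special when the glued curve is stabilised. Hence $\psi$ restricts to the class on $\sM_{V_0}$ pulled back from $\overline{\mathcal M}_{g_{V_0},d+1}$.

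The virtual dimension of $\sM_{V_0}$ is $g_{V_0}+d$, while $\lambda_{g_{V_0}}\ev^*(\pt)\psi^{s-2}$ has degree $g_{V_0}+s$. So $d=s$, all edges at $V_0$ are outgoing, and each branch contains exactly one leg. Let $w_i$ be the weighted direction at $V_0$ of the branch containing the leg $r_i$. The weight of $V_0$ is $\sP(w_1,\dots,w_s)$; the powers of $u$ still match, since $\sP$ and $\sN_m$ both omit a factor $u^{s-2}$ from the additive normalisation. By \eqref{eq:rule}, every edge in the $i$th branch is oriented towards the leg $r_i$.

\smallskip\noindent\emph{Step 2: the paths.}
Let $\gamma_i$ be the path joining $V_0$ to the leg $r_i$. The rest of $\Gamma$ consists of \emph{side trees} attached to these paths. They contain no legs, so all their edges are radial. The moment along $\gamma_i$ is therefore constant, equal to $Q\wedge w_i$.

An edge through the origin has moment zero. An edge through a point $-\mu m_j$ with $\mu\geq1$ has moment in $\mu\ZZ$. By \eqref{eq:small}, the path $\gamma_i$ therefore avoids the origin and all the $L_j$.

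Traverse $\gamma_i$ from infinity to $Q$. Suppose that at a vertex $V$ its velocity changes from $-w$ to $-w'$, and that side trees are attached there with directions $a_1,\dots,a_k$, pointing away from $V$. The $a_l$ lie on the line through $0$ and $V$, the vector $w$ does not, and $w'=w+\sum a_l$. By \eqref{eq:rule} and Lemma~\ref{lem:bend}, the weight of $V$ is
\begin{equation}\label{eq:bendweight}
\prod_{l=1}^k[\,|a_l\wedge w|\,].
\end{equation}

\smallskip\noindent\emph{Step 3: the side trees.}
At a vertex of a side tree away from the origin, all edges lie on one line through the origin. By Lemma~\ref{lem:parallel}, the vertex is either univalent, or bivalent of weight $1$ with opposite edge vectors. We erase the bivalent ones.

A toric surface has no curve with just one contact point, so a univalent vertex lies at some $-m_j$. Its edge is outgoing. This edge cannot run outwards along $L_j$, because no remaining vertex on $L_j$ has an incoming edge. It therefore has weighted direction $\ell m_j$ with $\ell\geq1$. By Lemma~\ref{lem:parallel}(4), the weight of the vertex is $\cin_{-\ell m_j}$.

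An edge leaving the origin cannot return to it, and so ends on a path. Consequently, a side tree attached to a path at the point $x$ with direction $a$ has one of two forms.
\begin{itemize}
\item It is a single edge which starts at some $-m_j$ and stops before the origin. Then $x\in\RR_{>0}a$, and the total weight of such trees is $\cin_a$.
\item It consists of $k\geq1$ edges running from points $-m_j$ to a vertex at the origin, followed by one edge from the origin to $x$. (For $k=1$, we restore the bivalent vertex at the origin.) Then $x\in-\RR_{>0}a$. By \eqref{eq:outgoing}, the total weight of such trees, each divided by the order of its automorphism group, is $\cout_a$.
\end{itemize}
These are exactly the terms of $\fG$ on the ray through $x$.

\smallskip\noindent\emph{Step 4: summation.}
Automorphisms of $\Gamma$ act by permuting isomorphic subtrees at a common vertex. Dividing by those not yet accounted for amounts to ordering the $k$ side trees at each vertex of a path and dividing by $k!$. Summing \eqref{eq:bendweight} over the side trees therefore gives precisely the bending rule \eqref{eq:crossing} for $\fG$. So the $\gamma_i$ are broken lines for $r_i$ with final exponents $w_i$, and a tuple of them is counted with weight
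\[
c(\gamma_1)\cdots c(\gamma_s)\,\sP(w_1,\dots,w_s).
\]

Conversely, take a tuple of broken lines contributing to the coefficient of $t^p$. Its final exponents lie in $W$, so by the moment argument of Step 2 it avoids the $L_j$. We can thus attach side trees at its bends as in Step 3. Every tree so obtained is rigid. Indeed, $V_0$, the univalent vertices and the vertices at the origin lie at vertices of the decomposition. Moving outwards from $Q$, each bend is then the transverse intersection of two lines that are already fixed. Hence all these trees occur in \eqref{eq:degeneration}, and the proposition follows.
\end{proof}

\subsection{Vertex contributions}

It remains to identify $\fG$ and $\sP$. We use the fact that the left-hand side of Proposition~\ref{prop:main} does not involve $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First take $s=2$. By Lemma~\ref{lem:parallel}(3), we have $\sP(f_1,f_2)=\Tr(f_1f_2)$. Proposition~\ref{prop:main} then shows that $\fG$ satisfies the hypothesis of Lemma~\ref{lem:rays}. Hence $\fG=\SD$ for every $m$.

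Next let $s$ be arbitrary. Given $a\neq0$, write $a=-\ell m_1$ with $m_1$ primitive and $\ell\geq1$. Apply Proposition~\ref{prop:main} to the one-element tuple $(m_1)$, with $K>\ell$, at general points on the two sides of the incoming ray. The theta functions at these points are bases of $A_0$. By Lemma~\ref{lem:cps}, they differ by the crossing automorphism $\Theta$ of that ray. Therefore
\[
\sP\circ(\Theta^{\otimes s}-1)=0\quad\text{on }A_0^{\otimes s}.
\]
The operator $\log\Theta^{\otimes s}$ is a polynomial in $\Theta^{\otimes s}-1$ without constant term, so $\sP\circ\log\Theta^{\otimes s}=0$ as well. This operator is the sum of $\log\Theta$ acting on each factor, and the coefficient of $t_1^\ell$ in $\log\Theta$ is a non-zero multiple of $\ad(z^a)$. By \eqref{eq:ad}, the function $\sP$ satisfies \eqref{eq:invariance}.

The function $\sT(z^{w_1},\dots,z^{w_s})$ also satisfies \eqref{eq:invariance}, because $\ad(z^a)$ is a derivation and $\Tr$ vanishes on commutators. On horizontal tuples, both functions are $1$ if $\sum w_i=0$ and $0$ otherwise; for $\sP$ this is Lemma~\ref{lem:parallel}(3). Lemma~\ref{lem:vertex}, applied to their difference, gives $\sP=\sT$.

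Substituting $\fG=\SD$ and $\sP=\sT$ into Proposition~\ref{prop:main} gives \eqref{eq:goal}.
\end{proof}

\end{document}
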